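# Positive energy representations of based loop groups: local normality and a conjecture of Henriques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henriques conjectured that a representation of the based loop group of a compact, simple, simply connected group has positive energy if and only if it is normal with respect to the vacuum on all bounded intervals and half-lines. The "if" direction is known. We settle the other direction for every such group and every level. It is true on bounded intervals, with an explicit formula for matrix coefficients and without any smoothness assumption. It is false on half-lines. We also give the additional condition that makes the equivalence true. The starting point is the untwisting construction of Marquis and Neeb, applied on the real line.

## 1. Introduction

Let $K$ be a compact, simple, simply connected Lie group and $k\ge1$ an integer. Identify the circle with $\mathbb R\cup\{\infty\}$. The *based loop group* $\Omega K$ consists of the smooth loops that equal $1$ to infinite order at $\infty$. It contains $G=C_c^\infty(\mathbb R,K)$ as a dense subgroup. For an open interval $I\subset\mathbb R$, possibly unbounded, put $G_I=C_c^\infty(I,K)$.

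A tilde denotes the level $k$ central extension by $\mathbb T$. Let $(\pi_0,\mathcal H_0)$ be the vacuum representation, with vacuum vector $\Omega$, and put $\mathcal A(I)=\pi_0(\tilde G_I)''$.

All representations are unitary and strongly continuous, and $c\in\mathbb T$ acts as multiplication by $c$. For $\tilde G$ we require continuity only on each subgroup of loops supported in a fixed compact set. Let $\tau_t$ denote translation by $t$. A representation $(\pi,\mathcal H)$ of $\tilde G$ or $\widetilde{\Omega K}$

* has *positive energy* if there is a self-adjoint $H\ge0$ with $e^{itH}\pi(g)e^{-itH}=\pi(\tau_tg)$;
* is *normal on $I$* if there is a normal representation $\pi_I$ of $\mathcal A(I)$ with $\pi=\pi_I\circ\pi_0$ on $\tilde G_I$;
* is *solitonic* if it is normal on all bounded intervals and half-lines. Henriques calls this "locally normal".

Henriques proposed the category of solitonic representations as the value of Chern–Simons theory on a point. He conjectured the following intrinsic description of it ([H1, §4], [H2, Conjecture 37]).

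**Conjecture.** A representation of $\widetilde{\Omega K}$ is solitonic if and only if it has positive energy.

Positive energy representations of $\tilde G$ also matter for a second reason. The localization theorem of Janssens and Neeb [JN] reduces positive energy representations of gauge groups, for flows without fixed points, to circles and lines. Their classification is complete for a circle, but for lines it assumes a vacuum vector.

### Previous results

* Del Vecchio, Iovieno and Tanimoto [DIT] proved that solitonic representations have positive energy. They suspected that the converse might fail.
* Tanimoto [T1] proved that the Schwartz current algebra has only one ground state at each level, the vacuum. A group version for smooth representations is in [JN, §9.1].
* Tanimoto [T2] disproved the analogue of the conjecture for $U(1)$ using non-vacuum ground states. That mechanism is unavailable for simple $K$, and he left this case open. In [DIT, T2] the open direction is cited as Conjecture 34 of an earlier version of [H2].

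To my knowledge, normality of a general positive energy representation was unknown even on one bounded interval.

### New results

Write $P_E=1_{[0,E]}(H)$ and $\mathcal H_E=P_E\mathcal H$ for $E>0$. Let $\Delta$ be the modular operator of $\mathcal A((-1,1))$ with respect to $\Omega$.

**Theorem A.** Every positive energy representation of $\tilde G$ or $\widetilde{\Omega K}$ is normal on every bounded interval. More precisely, for each $E>0$ there is a bounded linear map $\Lambda_E:\mathcal H_0\to B(\mathcal H_E)$ such that
$$P_E\,\pi(g)\,P_E=\Lambda_E\big(\Delta^{1/4}\pi_0(g)\Omega\big)\qquad(g\in\tilde G_{(-1,1)}).\tag{1.1}$$
Moreover, with $C$ depending only on $K$ and $k$, for every bounded interval $I$ and all $A\in\mathcal A(I)$,
$$\big\|P_E\pi_I(A)P_E-\langle\Omega,A\Omega\rangle P_E\big\|\le C\,E\,|I|\,\|A\|.\tag{1.2}$$

The algebra $\mathcal A(I)$ is a type III factor. So all nonzero separable positive energy representations become unitarily equivalent on $\tilde G_I$ when $I$ is bounded. Letting $E\to0$ in (1.2) gives uniqueness of the ground state, now without a smoothness hypothesis.

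**Theorem B.** There are irreducible positive energy representations $\pi_a$ of $\widetilde{\Omega K}$, indexed by the bounded real sequences $a$, with $\pi_0$ the vacuum, such that:

1. if $a-b\in\ell^2$, then $\pi_a\cong\pi_b$;
2. if $a-b\notin\ell^2$, then the restrictions of $\pi_a$ and $\pi_b$ to $\tilde G_{(0,\infty)}$ are disjoint;
3. $\pi_a$ is normal on $(0,\infty)$ if and only if $a\in\ell^2$.

In particular, the conjecture is false for every $K$ and $k$.

Let $\mathfrak A_I$ be the full $C^*$-algebra of $\tilde G_I$, viewed as a discrete group. Put $\omega_\xi=\langle\xi,\pi(\cdot)\xi\rangle$ and $\omega_0=\langle\Omega,\pi_0(\cdot)\Omega\rangle$.

**Theorem C.** A representation of $\widetilde{\Omega K}$ is solitonic if and only if it has positive energy and, for every unit vector $\xi$, the norms of $\omega_\xi-\omega_0$ on $\mathfrak A_{(R,\infty)}$ and on $\mathfrak A_{(-\infty,-R)}$ tend to $0$ as $R\to\infty$.

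### Method

Marquis and Neeb [MN, Lemma 4.1 and Proposition 4.2] remove the twist of a loop algebra by conjugating with a one-parameter group. The price is a "slant" of the derivation $d/dx$. On the line the one-parameter group can be run at variable speed, as $\exp(\theta(x)X)$, and the slant costs energy proportional to $\|\theta'\|_2^2$. A twist can therefore be undone over a length $L$ at cost $O(1/L)$.

We use this three times.

1. It gives an energy inequality with the sharp constant in every continuous positive energy representation (§3).
2. The sharp constant forces the null vectors of the vacuum module to vanish in every such representation (§4). This leads to (1.1) in §5.
3. Infinitely many slow twists and untwists have finite total energy, which gives Theorem B (§6).

Some other ideas are borrowed. Energy inequalities of this type for smooth representations are central in [JN]. Regular vectors for Weyl systems over nuclear spaces go back to Hegerfeldt [He], and automatic smoothness on the circle is due to Zellner [Z]. The Gevrey estimate in §5 follows Goodman and Wallach [GW]. The map $A\mapsto\Delta^{1/4}A\Omega$ comes from [BDL], and (1.1) is an expansion in pointlike fields in the spirit of [B]. Conjugation by nonsmooth loops is used in [DIT] to construct solitons.

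## 2. Conventions and standard facts

Inner products are linear in the second variable. Let $\mathfrak k=\operatorname{Lie}K$ and $\mathfrak g=\mathfrak k_{\mathbb C}$. Let $*$ be the antilinear involution of $\mathfrak g$ that equals $-1$ on $\mathfrak k$. Normalise the invariant bilinear form so that long roots have squared length $2$, and put $|X|^2=(X^*|X)$.

**The vacuum module** [K]. The space $\mathcal H_0$ is the completion of $V=\bigoplus_{d\ge0}V_d$, where the $V_d$ are the finite-dimensional eigenspaces of $L_0$. The modes satisfy
$$[X(m),Y(n)]=[X,Y](m+n)+km\,\delta_{m+n,0}(X|Y),\qquad X(n)^*=X^*(-n),$$
and $X(n)\Omega=0$ for $n\ge0$. Put $\mathfrak n=z^{-1}\mathfrak g[z^{-1}]$, with $Xz^{-n}$ acting as $X(-n)$.

**(V1)** $V=U(\mathfrak n)/\mathcal N$, where $\mathcal N$ is the left ideal generated by the elements $(ez^{-1})^{k+1}$, for $e$ in the $K$-orbit of a highest root vector. This is [K, Corollary 10.4]: the defining singular vector generates a $\mathfrak g$-module spanned by its $K$-orbit.

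**(V2)** For an orthonormal basis $(Y^a)$ of $i\mathfrak k$, the Sugawara formula reads
$$(k+h^\vee)L_0=\tfrac12\sum_aY^a(0)^2+\sum_a\sum_{n\ge1}Y^a(-n)Y^a(n).$$
Every $\mathfrak g$-weight $\lambda$ of $V_d$ satisfies $|\lambda|^2\le2kd$ [K, Proposition 11.4].

**The vacuum representation** [PS, GW, GF]. Put $w(z)=(1+z)/(1-z)$, and for $s\in\mathbb C$ define the Möbius map $\delta_s$ by $w(\delta_sz)=e^sw(z)$. We identify the unit circle with $\mathbb R\cup\{\infty\}$ through
$$\mathsf C=\delta_{i\pi/2}:\ z\mapsto\frac{z+i}{1+iz},$$
which maps the unit disc to the upper half-plane.

If $f\circ\mathsf C=\sum f_nz^n$ is a smooth $\mathfrak g$-valued loop, put $J_0(f)=\sum f_n(n)$. These operators preserve the smooth vectors of $L_0$ and satisfy
$$[J_0(f_1),J_0(f_2)]=J_0([f_1,f_2])+\frac{k}{2\pi i}\int_{\mathbb R}(f_1'|f_2)\,dx.\tag{2.1}$$
For $\mathfrak k$-valued $f$, write $\operatorname{Exp}f$ for the exponential in the central extension. Then $J_0(f)$ generates $s\mapsto\pi_0(\operatorname{Exp}sf)$.

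The vector $\Omega$ is smooth for $\pi_0$. Elements with disjoint supports commute, and $\pi_0(\tilde G)$ is irreducible. The Möbius group acts by unitaries $U_0$ that fix $\Omega$ and satisfy $U_0(\gamma)J_0(f)U_0(\gamma)^*=J_0(f\circ\gamma^{-1})$. The translation generator $H_0$ is positive. The Bisognano–Wichmann theorem [GF] states that
$$U_0(\delta_s)=\Delta^{-is/2\pi}\qquad(s\in\mathbb R).\tag{2.2}$$

**The normal part of a representation.** Let $z_I\in\mathfrak A_I^{**}$ be the central support of $\pi_0$, and put $Z_I=\pi(z_I)$. Then $\pi$ is normal on $I$ exactly when $Z_I=1$. A vector $\xi$ lies in $Z_I\mathcal H$ exactly when $\omega_\xi=\omega\circ\pi_0$ on $\tilde G_I$ for some normal functional $\omega$ on $\mathcal A(I)$.

**Test functions.** Let $\mathcal D=C_c^\infty(\mathbb R,\mathbb R)$, and let $\mathcal D_n$ be the subspace of functions supported in $[-n,n]$. Let $\mathcal W$ be the Fréchet algebra of complex functions whose derivatives of all orders $\ge0$ lie in $L^2(\mathbb R)$. We write $u_t=u(\cdot-t)$ and $u(x)=\int\hat u(p)e^{ipx}dp$, so that $\widehat{uv}=\hat u*\hat v$.

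## 3. Untwisting and the energy inequality

Call a nonzero $X\in\mathfrak k$ *integral* if $\exp2\pi X=1$. Integral elements span $\mathfrak k$, because their span is a nonzero ideal.

**Proposition 3.1.** Let $(\pi,H)$ be a positive energy representation of $\tilde G$, and put $\mathcal H^\infty=\bigcap_nD(H^n)$. There is a unique continuous complex bilinear map $(\mathcal W\otimes\mathfrak g)\times\mathcal H^\infty\to\mathcal H^\infty$, written $(f,\xi)\mapsto J(f)\xi$, such that
$$J(f)\xi=\tfrac{d}{ds}\big|_{s=0}\pi(\operatorname{Exp}sf)\xi\qquad(f\in\mathcal D\otimes\mathfrak k).$$
It has the following properties, where $C_0$ depends only on $K$ and $k$.

**(a)** $J$ satisfies (2.1), $J(f)^*\supset J(f^*)$, and $e^{itH}J(f)e^{-itH}=J(f_t)$.

**(b)** If $X$ is integral, $u\in\mathcal W$ is real, and $\xi\in\mathcal H^\infty$ is a unit vector, then
$$|\langle\xi,J(uX)\xi\rangle|^2\le\frac{k|X|^2}{\pi}\,\|u\|_2^2\,\langle\xi,H\xi\rangle.$$

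**(c)** If $\xi,\eta$ have compact spectral supports $S_\xi,S_\eta$ for $H$, then $\langle\eta,J(f)\xi\rangle$ depends only on the restriction of $\hat f$ to $S_\xi-S_\eta$. Moreover,
$$\|P_EJ(f)P_E\|\le C_0E^{1/2}\|\hat f\|_{L^2[-E,E]}.$$

**(d)** Let $\varpi:[0,\infty)\to[1,\infty)$ be nondecreasing, with $\varpi(s+t)\le\varpi(s)\varpi(t)$. Then
$$\|\varpi(H)J(f)\xi\|\le C_0\,\varpi(1)\,N_\varpi(f)\,\|\varpi(H)(1+H)^{1/2}\xi\|,$$
where
$$N_\varpi(f)=\sum_{m\in\mathbb Z}\varpi(|m|)(1+|m|)^{1/2}\|\hat f\|_{L^2[m-1,m+1]}.$$

*Proof.* Uniqueness follows from density. In Steps 1–4 we fix an integral $X$ and put $\kappa=k|X|^2/2\pi$. For $u\in\mathcal D$ let $W(u)=\pi(\operatorname{Exp}uX)$, and define the self-adjoint operator $\Phi(u)$ by $W(su)=e^{is\Phi(u)}$. Write $W_0,\Phi_0$ for the same objects in $\pi_0$. By (2.1), the group law of $\tilde G$ gives
$$W(u)W(v)=e^{\frac{i\kappa}2\int u'v}\,W(u+v).\tag{3.1}$$

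**Step 1: a core of differentiable vectors.** Let $\mathcal L$ be the space of vectors $\xi$ such that, on each $\mathcal D_n$, the function $u\mapsto\|(W(u)-1)\xi\|$ is bounded by a continuous seminorm. We show that $\mathcal L$ is dense.

The operators $Y(u)=W(u)\otimes\overline{W_0(u)}$ form a true representation of the additive group $\mathcal D$. It is continuous on each nuclear space $\mathcal D_n$. By the Minlos theorem [GV, Chapter IV], $Y(u)=\int e^{iT(u)}dQ_n(T)$ on $\mathcal D_n$, for a spectral measure $Q_n$ on $\mathcal D_n'$.

The sets $\{T:|T(u)|\le j\|u\|_{C^j}\text{ for all }u\}$ exhaust $\mathcal D_n'$. Their spectral projections $Q_{n,j}$ lie in the abelian algebra $Y(\mathcal D)''$ and increase to $1$ with $j$. Hence the vectors $\Xi$ in the ranges of the products $\prod_nQ_{n,j_n}$ are dense. For such $\Xi$ we have $\|(Y(u)-1)\Xi\|\le j_n\|u\|_{C^{j_n}}\|\Xi\|$ on $\mathcal D_n$.

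Put $\iota_\zeta\xi=\xi\otimes\bar\zeta$. Then $W(u)\iota_\Omega^*=\iota_{W_0(u)\Omega}^*Y(u)$, so
$$\|(W(u)-1)\iota_\Omega^*\Xi\|\le\|(Y(u)-1)\Xi\|+\|\Phi_0(u)\Omega\|\,\|\Xi\|.$$
Thus $\iota_\Omega^*\Xi\in\mathcal L$. Since $\iota_\Omega^*$ is surjective, $\mathcal L$ is dense.

The space $\mathcal L$ is invariant under $e^{itH}$ and under $\int\chi(t)e^{itH}dt$ for $\chi\in\mathcal D$. So $\mathcal C=\mathcal L\cap D(H)$ is dense and invariant under $e^{itH}$, and is therefore a core for $H$.

Let $\xi\in\mathcal L$. Bounded difference quotients give $\xi\in D(\Phi(u))$, and (3.1) shows that $u\mapsto\Phi(u)\xi$ is linear. Moreover,
$$v(t)/t\to v\text{ in }\mathcal D_n\quad\Longrightarrow\quad t^{-1}\big(W(v(t))-1\big)\xi\to i\Phi(v)\xi.\tag{3.2}$$
Indeed, $W(v(t))=(1+o(t))W(tv)W(v(t)-tv)$, and the last factor moves $\xi$ by $o(t)$.

**Step 2: the untwisting formula.** Let $\theta$ be a real function with $\theta'\in\mathcal D$, $\theta(-\infty)=0$ and $\theta(+\infty)\in2\pi\mathbb Z$. Then $g=\exp(\theta X)$ lies in $G$. For a lift $\tilde g$,
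$$\tilde g^{-1}\tau_t(\tilde g)=c(t)\operatorname{Exp}\big((\theta_t-\theta)X\big),$$
where $c$ is a smooth $\mathbb T$-valued function with $c(0)=1$.

To find $c'(0)$, write elements of the Lie algebra of $\widetilde{\Omega K}\rtimes\mathbb R$ as $(f,iz,t)$, with $iz$ the central component. By (2.1), the quadratic form $\frac k{4\pi}\|f\|_2^2-zt$ is ad-invariant. It is Ad-invariant because the group is connected. It vanishes on $(0,0,1)$, and hence on
$$\operatorname{Ad}(\tilde g^{-1})(0,0,1)=(-\theta'X,\,c'(0),\,1).$$
Thus $c'(0)=\frac{i\kappa}2\|\theta'\|_2^2$.

For $\xi\in\mathcal C$ we have $\pi(\tilde g)^*e^{itH}\pi(\tilde g)\xi=c(t)W(\theta_t-\theta)e^{itH}\xi$. By (3.2) this is differentiable at $t=0$. Therefore $\pi(\tilde g)\xi\in D(H)$ and
$$\pi(\tilde g)^*H\pi(\tilde g)\,\xi=\Big(H-\Phi(\theta')+\frac\kappa2\|\theta'\|_2^2\Big)\xi.\tag{3.3}$$

**Step 3: slow untwisting.** Let $\xi\in\mathcal C$ be a unit vector, and write $\langle\cdot\rangle$ for expectation values in $\xi$. Positivity of (3.3), applied to $\pm\theta$, gives
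$$|\langle\Phi(u)\rangle|\le\langle H\rangle+\frac\kappa2\|u\|_2^2\tag{3.4}$$
whenever $u\in\mathcal D$ and $\int u\in2\pi\mathbb Z$.

Choose $\chi\in\mathcal D$ with $\int\chi=2\pi$, and put $\chi^L=L^{-1}\chi(\cdot/L)$. Then $\|\chi^L\|_2^2=O(1/L)$. Applying (3.4) to $n\chi^L$ gives
$$\limsup_{L\to\infty}|\langle\Phi(\chi^L)\rangle|\le\langle H\rangle/n\qquad\text{for every }n\ge1.$$
So $\langle\Phi(\chi^L)\rangle\to0$.

For arbitrary $u\in\mathcal D$, apply (3.4) to $u-\frac1{2\pi}(\int u)\chi^L$ and let $L\to\infty$. This proves (3.4) for all $u\in\mathcal D$. Replacing $u$ by $su$ and optimising over $s$ yields
$$|\langle\Phi(u)\rangle|^2\le2\kappa\|u\|_2^2\langle H\rangle.\tag{3.5}$$

**Step 4: operator bounds.** By (3.5) and polarisation, $\langle\eta,\Phi(u)\xi\rangle$ extends to a form $B_u(\eta,\xi)$ that is continuous in $\xi,\eta\in D(H^{1/2})$ and continuous and complex linear in $u\in L^2$. On $\mathcal H_E$ its norm is at most $2\sqrt{\kappa E}\,\|u\|_2$.

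If $S_\xi$ and $S_\eta$ are compact, then $B_u(\eta,\xi)=\int\hat u\,b$ for some $b\in L^2$. Covariance gives
$$\int e^{-ipt}\hat u(p)b(p)\,dp=B_u(e^{-itH}\eta,e^{-itH}\xi).\tag{3.6}$$
As a function of $t$, the right side has frequencies in $S_\eta-S_\xi$. So $b$ is supported in $S_\xi-S_\eta$.

Put $\Pi_j=1_{[j,j+1)}(H)$. The block of $B_u$ from $\Pi_j\mathcal H$ to $\Pi_l\mathcal H$ then has norm at most
$$C(1+j)^{1/2}(1+|j-l|)^{1/2}\|\hat u\|_{L^2[j-l-1,\,j-l+1]}.$$
Since $\varpi(l+1)\le\varpi(1)\varpi(|j-l|)\varpi(j)$, Young's inequality for sequences gives the estimate (d) for $B_u$.

For polynomial weights, $N_\varpi$ is a continuous seminorm on $\mathcal W$. So for $u\in\mathcal W$ the form $B_u$ comes from a bounded operator $D(H^{1/2})\to\mathcal H$, and this gives a continuous map $\mathcal W\times\mathcal H^\infty\to\mathcal H^\infty$. For $u\in\mathcal D$ the operator agrees with the closed operator $\Phi(u)$ on $\mathcal C$, hence on $D(H^{1/2})$. We denote it by $\Phi(u)$ for all $u\in\mathcal W$. Since $\|(W(u)-1)\xi\|\le\|\Phi(u)\xi\|$, we also obtain $\mathcal H^\infty\subset\mathcal C$.

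**Step 5: the Lie algebra representation.** Choose a basis $(X^a)$ of $\mathfrak k$ consisting of integral elements, with corresponding fields $\Phi_a$. Define
$$J\Big(\sum_au_aX^a\Big)=i\sum_a\Phi_a(u_a).$$
Let $f=\sum u_aX^a\in\mathcal D_n\otimes\mathfrak k$. Coordinates of the second kind on $K$ give, for small $s$,
$$\operatorname{Exp}sf=(1+o(s))\prod_a\operatorname{Exp}\big(v_a(s)X^a\big),\qquad v_a(s)/s\to u_a\text{ in }\mathcal D_n.$$
By (3.2) and telescoping, $\frac d{ds}|_0\pi(\operatorname{Exp}sf)\xi=J(f)\xi$ on $\mathcal H^\infty$. In particular, $J$ does not depend on the basis. All assertions except (2.1) now follow from Steps 3 and 4.

For (2.1), take $f_1,f_2\in\mathcal D\otimes\mathfrak k$. Put $g(t)=\operatorname{Exp}tf_1$ and $\operatorname{Ad}_{g(t)}(f_2,0)=(f(t),iz(t))$. Differentiating
$$g(t)\operatorname{Exp}(sf_2)=e^{isz(t)}\operatorname{Exp}(sf(t))\,g(t)$$
in $s$ gives, for $\xi,\eta\in\mathcal H^\infty$,
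$$\langle\eta,\pi(g(t))J(f_2)\xi\rangle=-\big\langle\big(J(f(t))+iz(t)\big)\eta,\ \pi(g(t))\xi\big\rangle.$$
Differentiating at $t=0$ gives (2.1). It extends to $\mathcal W\otimes\mathfrak g$ by linearity and continuity. ∎

**Corollary 3.2.** Every positive energy representation of $\tilde G$ extends uniquely to a positive energy representation of $\widetilde{\Omega K}$.

*Proof.* The map $(c,(u_a))\mapsto c\prod_a\operatorname{Exp}(u_aX^a)$, with $c\in\mathbb T$ and the $u_a$ real Schwartz functions, is a chart of $\widetilde{\Omega K}$ at $1$. In this chart $\tilde G$ is given by $u_a\in\mathcal D$. For $\xi\in\mathcal H^\infty$ and $u\in\mathcal D$,
$$\|(\pi(\operatorname{Exp}uX^a)-1)\xi\|\le\|J(uX^a)\xi\|,$$
and this tends to $0$ as $u\to0$ in the Schwartz topology. So $\pi$ is continuous for the topology induced from $\widetilde{\Omega K}$. It extends by density, because the unitary group is complete for strong-$*$ convergence. Covariance extends by continuity. ∎

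## 4. The map $\Lambda_E$

Fix a positive energy representation and $E>0$. Proposition 3.1(c) has three consequences.

* If $\operatorname{supp}\hat f\subset[0,\infty)$, then $J(f)$ preserves $\mathcal H_E$.
* If $\operatorname{supp}\hat f\subset[E,\infty)$, then $J(f)$ annihilates $\mathcal H_E$.
* If $\operatorname{supp}\hat f\subset(-\infty,0]$, then $P_EJ(f)=P_EJ(f)P_E$.

For $n\ge1$ define $\epsilon_n^\pm\in\mathcal W$ by
$$\hat\epsilon_n^{\pm}(p)=\pm\frac{(-i)^np^{n-1}}{(n-1)!}\,1_{[0,E]}(\pm p).$$
These are frequency truncations of $(x\pm i0)^{-n}$, and $\epsilon_n^-=\overline{\epsilon_n^+}$. Put
$$\rho_\pm(Xz^{-n})=P_EJ(\epsilon_n^\pm X)P_E\in B(\mathcal H_E).$$

The Fourier transforms of $\epsilon_m^+\epsilon_n^+$ and $\epsilon_{m+n}^+$ agree on $[0,E]$. The cocycle in (2.1) vanishes on pairs of positive frequency functions. Hence $\rho_+$ is a representation of $\mathfrak n$. So is $\rho_-$, because $\rho_-(Xz^{-n})=\rho_+(X^*z^{-n})^*$. By Proposition 3.1(c),
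$$\|\rho_\pm(Xz^{-n})\|\le C_0|X|\,\frac{E^n}{(n-1)!}.\tag{4.1}$$

Make $B(\mathcal H_E)$ into an $\mathfrak n$-module by
$$F\cdot T=\rho_-(F)T-T\rho_+(F).$$
Define $\Lambda:U(\mathfrak n)\to B(\mathcal H_E)$ by $\Lambda(x)=x\cdot1$. We show that $\Lambda$ descends to $V$ and then extends to $\mathcal H_0$.

**Lemma 4.1.** $\Lambda$ vanishes on $\mathcal N$.

*Proof.* Let $e$ be as in (V1), let $h$ be the corresponding coroot, and put $m=k+1$. Then $ih$ is integral, $|h|^2=2$, $[h,e]=2e$, and $(e|e)=(h|e)=0$. In particular, the operators $J(ve)$ with $v\in\mathcal W$ commute with each other.

For $y>0$ define $d_y\in\mathcal W$ and a bounded operator $T_y:\mathcal H_E\to\mathcal H$ by
$$\hat d_y(p)=ie^{py}1_{(-\infty,E]}(p),\qquad T_y=J(d_ye)^m\,e^{-yH}\big|_{\mathcal H_E}.$$
Split $d_y$ into its negative and positive frequency parts, and expand the power with the negative frequency factors on the left. By Proposition 3.1(c),
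$$\lim_{y\to0}P_ET_y=\sum_j\binom mj\rho_-(ez^{-1})^j\big(-\rho_+(ez^{-1})\big)^{m-j}=\Lambda\big((ez^{-1})^m\big).$$
So it suffices to prove that $N(y)=\|T_y\|$ vanishes. We compare an upper and a lower bound on its growth as $y\to0$.

*Dependence on $y$.* Analytic continuation of (3.6) gives $e^{-tH}J(d_ye)=J(d_{y+t}e)e^{-tH}$ for $t\ge0$. Hence
$$T_{y+t}=e^{-tH}T_y.\tag{4.2}$$
Thus $N$ vanishes either identically or nowhere. Suppose it vanishes nowhere.

*Upper bound.* Let $y\le1/E$. Composing $\pi$ with a dilation gives a positive energy representation with Hamiltonian $yH$ and currents $f\mapsto J(f(\cdot/y))$. We have $d_y=y^{-1}v(\cdot/y)$, where $\hat v=ie^p1_{(-\infty,yE]}$. These functions $v$ form a bounded subset of $\mathcal W$, and $yH\le1$ on $\mathcal H_E$. Applying Proposition 3.1(d) $m$ times in the dilated representation gives
$$N(y)\le Cy^{-m}.\tag{4.3}$$

*Lower bound.* Let $u(x)=i/(x+iy)$, so that $\hat u=e^{-py}1_{[0,\infty)}$. For $p\le E$,
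$$\widehat{ud_y}(p)=\int_0^\infty e^{-qy}\,ie^{(p-q)y}\,dq=\frac{\hat d_y(p)}{2y}.$$
Hence $[J(uh),J(d_ye)]=y^{-1}J(d_ye)+J(re)$ for some $r\in\mathcal W$ with $\operatorname{supp}\hat r\subset[E,\infty)$. The operator $J(re)$ commutes with $J(d_ye)$ and annihilates $\mathcal H_E$. Therefore
$$J(uh)T_y=\frac my\,T_y+T_yR_y,\qquad R_y=e^{yH}J(uh)e^{-yH}\big|_{\mathcal H_E}.$$
By Proposition 3.1(c), the operators $R_y\in B(\mathcal H_E)$ are uniformly bounded for $y\le1/E$.

Take a unit vector $\xi\in\mathcal H_E$ with $\|T_y\xi\|\ge N(y)/2$, and put $\eta=T_y\xi/\|T_y\xi\|$. Then
$$\langle\eta,J((u+\bar u)h)\eta\rangle=2\operatorname{Re}\langle\eta,J(uh)\eta\rangle\ge\frac{2m}y-C',$$
with $C'$ independent of $y$ and $\xi$. Since $\|u+\bar u\|_2^2=2\pi/y$, Proposition 3.1(b) gives, for small $y$,
$$\Big(\frac{2m}y-C'\Big)^2\le\frac{4k}y\,\langle\eta,H\eta\rangle.$$
Because $m>k$, we can choose $\mu$ with $m<\mu<m^2/k$. There is then $y_0\le1/E$ such that $\langle\eta,H\eta\rangle\ge\mu/y$ for all $y\le y_0$ and all such $\xi$.

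Let $0<\varepsilon<1$. By (4.2) and Jensen's inequality,
$$N((1-\varepsilon)y)\ge\|e^{\varepsilon yH}T_y\xi\|\ge e^{\varepsilon\mu}\|T_y\xi\|.$$
Taking the supremum over $\xi$ gives $N((1-\varepsilon)y)\ge e^{\varepsilon\mu}N(y)$. Iterating and using (4.3),
$$e^{n\varepsilon\mu}N(y_0)\le Cy_0^{-m}(1-\varepsilon)^{-nm}\qquad\text{for all }n.$$
For small $\varepsilon$ we have $\varepsilon\mu>-m\log(1-\varepsilon)$. So $N(y_0)=0$, a contradiction. ∎

Thus $\Lambda$ is a map of $\mathfrak n$-modules $V\to B(\mathcal H_E)$ with $\Lambda(\Omega)=1$. Put $b_d=\|\Lambda|_{V_d}\|$.

**Lemma 4.2.** There is a constant $C_1=C_1(K,k)$ such that
$$\sum_{d\ge1}b_d^2\le\exp\big(C_1(e^{E^2}-1)\big)-1.$$

*Proof.* Let $M=\sum_a\sum_{n\ge1}Y^a(-n)Y^a(n)$. The Casimir operator acts by $|\lambda|^2+2(\lambda|\varrho)$ on a $\mathfrak g$-module of highest weight $\lambda$, where $\varrho$ is the Weyl vector. So (V2) gives
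$$M\ge h^\vee d-|\varrho|\sqrt{2kd}\qquad\text{on }V_d.$$
For $d\ge1$, the operator $M$ is positive definite on the finite-dimensional space $V_d$, because $V_d$ is spanned by the ranges of the $Y^a(-n)$. Hence there is $c>0$ with $M\ge cd$ on $V_d$ for all $d\ge1$.

For $v\in V_d$ put $v_{a,n}=Y^a(n)M^{-1}v\in V_{d-n}$. Then
$$v=\sum_{a,n}Y^a(-n)v_{a,n},\qquad\sum_{a,n}\|v_{a,n}\|^2=\langle v,M^{-1}v\rangle\le\frac{\|v\|^2}{cd}.$$
By (4.1) and the Cauchy–Schwarz inequality,
$$d\,b_d^2\le C_1\sum_{n=1}^d\frac{E^{2n}}{(n-1)!}\,b_{d-n}^2,\qquad b_0\le1.$$
The Taylor coefficients of $t\mapsto\exp(C_1(e^{E^2t}-1))$ satisfy these relations with equality. They therefore dominate the $b_d^2$. Now set $t=1$. ∎

Consequently $\Lambda$ extends to a bounded map $\Lambda_E:\mathcal H_0\to B(\mathcal H_E)$. For $E\le1$,
$$\|\Lambda_E(\zeta)-\langle\Omega,\zeta\rangle1\|\le C_2E\|\zeta\|,\qquad C_2=C_2(K,k).\tag{4.4}$$

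## 5. Proof of Theorem A

Orientation-preserving affine maps of $\mathbb R$ are implemented in $\pi_0$ by unitaries fixing $\Omega$. Composing $\pi$ with such a map, we may assume $I=(-1,1)$. This replaces $H$ by $\frac12|I|H$, where $|I|$ is the original length.

For $f\in C_c^\infty(I,\mathfrak g)$ consider the Cauchy transform and its expansion for $|z|>1$:
$$F(z)=\frac1{2\pi i}\int\frac{f(x)\,dx}{z-x}=\sum_{n\ge1}F_nz^{-n},\qquad F_n=\frac1{2\pi i}\int x^{n-1}f(x)\,dx.$$
The sequence $(F_n)$ is bounded. The boundary values $F_\pm(x)=F(x\pm i0)$ are smooth on $\mathbb R\cup\{\infty\}$ and lie in $\mathcal W\otimes\mathfrak g$. They satisfy
$$f=F_--F_+,\qquad\hat F_\pm=\mp\hat f\,1_{\{\pm p>0\}},\qquad J_0(F_+)\Omega=0.$$
Expanding $\hat f$ in its Taylor series shows that $\hat F_\pm=\sum_nF_n\hat\epsilon_n^\pm$ on $[-E,E]$. Hence
$$P_EJ(F_\pm)P_E=\sum_n\rho_\pm(F_nz^{-n})=:\rho_\pm(F),$$
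with norm convergence by (4.1). As before, write $F\cdot T=\rho_-(F)T-T\rho_+(F)$.

**Lemma 5.1.** Let $\psi$ be a smooth vector for $L_0$ such that both $\psi$ and $J_0(F_-)\psi$ lie in $D(\Delta^{1/4})$. Then
$$\Lambda_E\big(\Delta^{1/4}J_0(F_-)\psi\big)=F\cdot\Lambda_E\big(\Delta^{1/4}\psi\big).$$

*Proof.* For real $s$, the loop $F_-\circ\delta_{-s}\circ\mathsf C$ is the boundary value of $F\circ\delta_{i\pi/2-s}$, which is holomorphic outside the unit disc. Write its expansion at $\infty$ as $\sum_{n\ge0}F_{n,s}z^{-n}$. For $v\in V$, Möbius covariance and (2.2) give
$$\big\langle v,\Delta^{-is/2\pi}J_0(F_-)\psi\big\rangle=\sum_{n\ge0}\big\langle F_{n,s}^*(n)v,\ \Delta^{-is/2\pi}\psi\big\rangle.\tag{5.1}$$
The sum is finite.

The function $F$ is holomorphic wherever $w\notin[0,\infty]$, and $w(\delta_{i\pi/2-s}(\infty))=-ie^{-s}$. So each $F_{n,s}$ is holomorphic in $s$ near the strip $0\le\operatorname{Im}s\le\pi/2$. At $s=i\pi/2$ it equals $F_n$, with $F_0=0$. Both sides of (5.1) are continuous on the strip and holomorphic inside. Hence (5.1) holds at $s=i\pi/2$.

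Write $\Delta^{1/4}\psi=\sum_d\zeta_d$ with $\zeta_d\in V_d$. We have shown that the degree $d$ component of $\Delta^{1/4}J_0(F_-)\psi$ is $\sum_{n=1}^dF_n(-n)\zeta_{d-n}$. Apply $\Lambda$ and sum over $d$. The resulting double series
$$\sum_{n\ge1}\sum_{d\ge0}(F_nz^{-n})\cdot\Lambda(\zeta_d)$$
converges absolutely by (4.1) and Lemma 4.2. Its sum is $F\cdot\Lambda_E(\Delta^{1/4}\psi)$. ∎

**Lemma 5.2.** Let $f_1,\dots,f_n\in C_c^\infty(I,\mathfrak g)$ and $\psi=J_0(f_1)\cdots J_0(f_n)\Omega$. Then $\psi\in D(\Delta^{1/2})$,
$$\|\Delta^{1/2}\psi\|=\|J_0(f_n^*)\cdots J_0(f_1^*)\Omega\|,\tag{5.2}$$
and
$$P_EJ(f_1)\cdots J(f_n)P_E=\Lambda_E(\Delta^{1/4}\psi).\tag{5.3}$$

*Proof.* For $\mathfrak k$-valued $f_j$, put $B_t=\prod_jt^{-1}(\pi_0(\operatorname{Exp}tf_j)-1)\in\mathcal A(I)$. Since $\Omega$ is smooth, $B_t\Omega\to\psi$ and $B_t^*\Omega\to J_0(f_n^*)\cdots J_0(f_1^*)\Omega$ as $t\to0$. The Tomita operator is closed, so it maps the first limit to the second. This extends antilinearly to complex $f_j$ and proves (5.2).

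We prove (5.3) by induction on $n$. The case $n=0$ is $\Lambda_E(\Omega)=1$. Let $F$ be the Cauchy transform of $f_1$, and put
$$A=J(f_2)\cdots J(f_n),\qquad A'=[J(F_+),A].$$
Let $A_0,A_0'$ be the same expressions in $J_0$. By (2.1), $A'$ is a linear combination of products of at most $n-1$ currents supported in $I$, and $A_0'$ is the same combination in $J_0$. We have
$$P_EJ(f_1)AP_E=F\cdot(P_EAP_E)-P_EA'P_E,$$
$$J_0(f_1)A_0\Omega=J_0(F_-)A_0\Omega-A_0'\Omega.$$
The second identity shows that $J_0(F_-)A_0\Omega\in D(\Delta^{1/2})$. Apply $\Lambda_E\Delta^{1/4}$ to that identity. By Lemma 5.1 and the induction hypothesis, the result is the right side of the first identity. ∎

**Passing to the group.** Put $\varpi_\sigma(s)=\exp(\sigma s^{2/3})$ for $0\le\sigma\le1$. The functions $f\in C_c^\infty(I,\mathfrak k)$ with $N_{\varpi_1}(f)<\infty$ are dense. To see this, convolve with rescalings of a compactly supported Gevrey mollifier whose Fourier transform is $O(e^{-|p|^{4/5}})$.

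Fix such functions $f_1,\dots,f_l$. We have $(1+s)^{1/2}\le Cn^{3/4}\varpi_{1/n}(s)$. Applying Proposition 3.1(d) successively with $\sigma=0,\frac1n,\dots,\frac{n-1}n$ gives
$$\|J(f_{j_1})\cdots J(f_{j_n})\xi\|\le C^nn^{3n/4}\|\varpi_1(H)\xi\|\qquad(\xi\in\mathcal H_E),\tag{5.4}$$
where $C$ is independent of $n$ and of the indices. Hence
$$\sum_{n_1,\dots,n_l\ge0}\frac{J(f_1)^{n_1}\cdots J(f_l)^{n_l}}{n_1!\cdots n_l!}\,\xi$$
converges absolutely. Expanding the exponentials one at a time from the right, each time on an entire vector, shows that the sum is $\pi(g)\xi$ for $g=\operatorname{Exp}f_1\cdots\operatorname{Exp}f_l$.

The same holds for $\pi_0$ and $\Omega$. By (5.2) and (5.4), that series also converges in the graph norm of $\Delta^{1/2}$. Summing (5.3) therefore proves (1.1) for this $g$.

For $A\in\mathcal A(I)$ we have
$$\|\Delta^{1/4}A\Omega\|^2\le\|A\Omega\|\,\|A^*\Omega\|.\tag{5.5}$$
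So (1.1) extends by continuity to arbitrary $f_j\in C_c^\infty(I,\mathfrak k)$. The group $G_I$ is connected because $K$ is simply connected. Hence these exponentials and $\mathbb T$ generate $\tilde G_I$, and (1.1) is proved.

**Normality.** Let $\xi\in\mathcal H_E$. By (5.5), the functional $A\mapsto\langle\xi,\Lambda_E(\Delta^{1/4}A\Omega)\xi\rangle$ on $\mathcal A(I)$ is strong-$*$ continuous, hence normal. By (1.1), $\xi\in Z_I\mathcal H$. Since $\bigcup_E\mathcal H_E$ is dense, $Z_I=1$.

By Kaplansky's density theorem, $P_E\pi_I(A)P_E=\Lambda_E(\Delta^{1/4}A\Omega)$ for all $A\in\mathcal A(I)$. Also $\langle\Omega,\Delta^{1/4}A\Omega\rangle=\langle\Omega,A\Omega\rangle$. Now (4.4) and (5.5) give (1.2) for $E\le1$. For $E>1$ use the trivial bound $2\|A\|$. ∎

## 6. Proof of Theorem B

Fix an integral $X$ and keep the notation $W_0,\Phi_0,\kappa$ of §3. For $\psi\in C_c^\infty((1,2),\mathbb R)$ and $n\ge0$, write $\psi_{[n]}(x)=\psi(2^{-n}x)$. These functions have pairwise disjoint supports.

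**Lemma 6.1.** Let $u_N=\sum_{n\ge N}t_{N,n}\psi_{[n]}$ be finite real sums with $\sum_nt_{N,n}^2\to0$ as $N\to\infty$. Then $W_0(u_N)\to1$ strongly.

*Proof.* By (2.1), $\|\Phi_0(u)\Omega\|^2=k|X|^2\int_0^\infty p|\hat u(p)|^2dp$. For $n\ge m$,
$$\int_0^\infty p\,\big|\hat\psi_{[n]}\hat\psi_{[m]}\big|\,dp\le2^{m-n}\|\hat\psi\|_\infty\int_0^\infty q\,|\hat\psi(q)|\,dq.$$
Hence
$$\|(W_0(u_N)-1)\Omega\|^2\le\|\Phi_0(u_N)\Omega\|^2\le C\sum_nt_{N,n}^2\to0.$$
For $g\in\tilde G$, the operator $W_0(u_N)$ commutes with $\pi_0(g)$ once $N$ is large. The vectors $\pi_0(g)\Omega$ are total, so the claim follows. ∎

**Construction.** Fix $\phi\in C_c^\infty((1,2),\mathbb R)$ with $\kappa\|\phi'\|_2^2=1$. For a bounded real sequence $a$ put
$$\theta^a=\sum_na_n\phi_{[n]},\qquad\theta^{a,N}=\sum_{n\le N}a_n\phi_{[n]}.$$
For $g\in\tilde G$ define
$$\pi_a(g)=W_0(\theta^{a,N})^*\,\pi_0(g)\,W_0(\theta^{a,N})\qquad(N\text{ large}).$$
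By locality this does not depend on large $N$. It defines a representation of $\tilde G$ with the same image as $\pi_0$, so $\pi_a$ is irreducible.

**Positive energy.** The squared $L^2$ norm of the $j$-th derivative of $\phi_{[n]}$ is $2^{n(1-2j)}\|\phi^{(j)}\|_2^2$. Thus $(\theta^{a,N})'\to(\theta^a)'$ in $\mathcal W$. By Proposition 3.1(d) and the Kato–Rellich theorem,
$$H_a=H_0-\Phi_0\big((\theta^a)'\big)+\frac\kappa2\|(\theta^a)'\|_2^2$$
is self-adjoint on $D(H_0)$, with core $\bigcap_nD(H_0^n)$.

By (3.3), the positive operators $H_{a,N}=W_0(\theta^{a,N})^*H_0W_0(\theta^{a,N})$ converge to $H_a$ on this core. So $H_a\ge0$, and $e^{itH_{a,N}}\to e^{itH_a}$ strongly. For fixed $g$ and $t$ and large $N$,
$$e^{itH_{a,N}}\pi_a(g)e^{-itH_{a,N}}=\pi_a(\tau_tg).$$
Passing to the limit shows that $\pi_a$ has positive energy. By Corollary 3.2 it extends to $\widetilde{\Omega K}$.

**Proof of (1).** Suppose $c=a-b\in\ell^2$. By Lemma 6.1, the unitaries $W_0(\theta^{c,N})$ and their adjoints are strongly Cauchy. Let $U$ be their unitary limit. For large $N$,
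$$\pi_a(g)=W_0(\theta^{c,N})^*\pi_b(g)W_0(\theta^{c,N}).$$
Hence $\pi_a=U^*\pi_bU$.

**Proof of (2).** Suppose $c=a-b\notin\ell^2$, and take $\psi=\phi'$. For a finite sum $u=\sum t_n\psi_{[n]}$, relation (3.1) gives
$$\pi_a(\operatorname{Exp}uX)=e^{-i\kappa\int u\,(\theta^a)'}\,W_0(u)=e^{-i\sum t_na_n}\,W_0(u).$$
Choose finite sets $B_N\subset\{N,N+1,\dots\}$ with $s_N=\sum_{n\in B_N}c_n^2\ge N$. Put $t_{N,n}=\pi c_n/s_N$ for $n\in B_N$, and $t_{N,n}=0$ otherwise. Then
$$\sum_nt_{N,n}^2=\pi^2/s_N\to0,\qquad\sum_nt_{N,n}c_n=\pi.$$
Let $g_N=e^{i\sum_nt_{N,n}b_n}\operatorname{Exp}(u_NX)\in\tilde G_{(0,\infty)}$, with $u_N$ as in Lemma 6.1. That lemma gives
$$\pi_b(g_N)\to1,\qquad\pi_a(g_N)\to-1\qquad\text{strongly}.\tag{6.1}$$
So every intertwiner $T$ of the two restrictions satisfies $T=-T$.

**Proof of (3).** If $a\in\ell^2$, use (1). If $a\notin\ell^2$, apply (6.1) with $b=0$. A normal representation is strongly continuous on bounded sets, so $\pi_a$ cannot be normal on $(0,\infty)$. ∎

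## 7. Proof of Theorem C

Suppose $\pi$ is solitonic. It has positive energy by [DIT]. Suppose that, for some unit vector $\xi$, the norms on $\mathfrak A_{(R,\infty)}$ do not tend to $0$. They decrease with $R$, so there are $\varepsilon>0$ and contractions $A_R\in\mathcal A((R,\infty))$ with $(\omega_\xi-\omega_0)(A_R)\ge\varepsilon$. Here both states are viewed as normal states of $\mathcal A((0,\infty))$.

A weak cluster point of the $A_R$ as $R\to\infty$ commutes with $\pi_0(\tilde G)$, and is therefore a scalar. The two states agree on scalars, which is a contradiction. Left half-lines are treated in the same way.

Conversely, suppose $\pi$ has positive energy and satisfies the norm condition. Put $Z_R=Z_{(R,\infty)}$. These projections increase with $R$. Translation covariance of $\pi$ and $\pi_0$ gives $Z_R=e^{iRH}Z_0e^{-iRH}$. Hence
$$(1-Z_0)e^{-itH}Z_0=0\qquad(t\ge0).$$
Since $H\ge0$, the left side is the boundary value of a bounded holomorphic function on the lower half-plane. It therefore vanishes for all real $t$. Thus $Z_0$ commutes with $e^{itH}$, and $Z_R=Z_0$ for all $R\in\mathbb R$.

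For a unit vector $\xi$,
$$\|(1-Z_0)\xi\|^2=(\omega_\xi-\omega_0)\big(1-z_{(R,\infty)}\big)\le\big\|(\omega_\xi-\omega_0)|_{\mathfrak A_{(R,\infty)}}\big\|\longrightarrow0.$$
So $Z_R=1$ for every $R$. The same argument applies to left half-lines. Every bounded interval lies in a half-line, so $\pi$ is solitonic. ∎
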